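\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\def\ovl{\overline}
\def\Cl{\operatorname{Cl}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\diag{\operatorname{diag}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Cox rings via binary forms]
{Cox rings of crepant resolutions for reducible 3-dimensional
representations via binary forms}
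\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Donten-Bury and Grab: if a finite
non-abelian group $G\subset\SL(3,\bC)$ acts reducibly and has $m$ junior
conjugacy classes, then the Cox ring of a crepant resolution of $\bC^3/G$
has $m+4$ explicit generators and one trinomial relation. The proof consists
in factoring binary forms. It needs neither a classification of groups nor
prior knowledge of the surface case.
\end{abstract}

\maketitle

\section{Introduction}

The equations of du Val singularities go back to Klein~\cite{Klein}, who
found the semi-invariants of a finite subgroup of $\SL(2,\bC)$ from its
orbits on the projective line. For a non-abelian group three orbits are
smaller than the others. Powers of the binary forms $p_1,p_2,p_3$ vanishing
on them lie in a pencil, whose remaining members cut out the remaining
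orbits. The Cox rings of the minimal resolutions of these singularities were
computed much later, by Facchini, Gonz\'alez-Alonso and
Laso\'n~\cite{FGAL}, and for all surface quotient singularities by
Donten-Bury~\cite{CoxSurf}.

In higher dimension, the Cox ring $\cR(X)$ of a crepant resolution
$X\to\bC^n/G$ is studied through its embedding in a ring of Laurent
polynomials over $\bC[x_1,\ldots,x_n]^{[G,G]}$, due to Donten-Bury and
Wi\'sniewski~\cite{DW}. One then has to find generators of the invariant ring
which are compatible with all the exceptional divisors at once. A criterion
for this, the valuation lifting condition, is given
in~\cite{SymplCox,Yamagishi}, and algorithms in~\cite{Yamagishi,Schmitt}.

This paper concerns the main general theorem of Donten-Bury and
Grab~\cite[Thm~4.4]{DG}. It says that if $G\subset\SL(3,\bC)$ is non-abelian
and reducible, then $\cR(X)$ is generated by the equations of the exceptional
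divisors and four more elements, which come from $p_1,p_2,p_3$ and the third
coordinate. These satisfy a single trinomial relation, as predicted
in~\cite{CompCox}. The proof in~\cite{DG} starts from the classification of
finite subgroups of $\GL(2,\bC)$ and a table of invariants. It uses the
surface theorem~\cite[Thm~6.12]{CoxSurf} to control the relations among
leading forms of the $p_j$, and then verifies the lifting condition by
improving a lift one valuation at a time. It is remarked there that one could
also follow the steps of Yamagishi's algorithm. A third approach is offered
by the structure theory of Cox rings of varieties with a torus action of
complexity one, due to Hausen and S\"u\ss~\cite{HS} and, without
completeness, to Hausen and Wrobel~\cite{HW}. On top of that theory it
requires lifting the torus action to $X$ and finding the invariant divisors
and their isotropy groups.

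Our aim is to show that Klein's pencil is all one needs. On binary forms of a
given degree, the valuation attached to an element of $G$ measures only the
order of vanishing at one point, and this point lies on a small orbit. Hence
the equation of any other orbit has the least possible value for \emph{all}
these valuations simultaneously. Its expression as a member of the pencil is
therefore already valid in the Cox ring. Since valuations are additive on
products, factoring a semi-invariant form into equations of orbits finishes
the proof.

In section~\ref{section_method} we recall the embedding of the Cox ring. This
material comes from~\cite{DW,SymplCox,Yamagishi}, but we include proofs, so
that the only substantial result taken on trust is the McKay correspondence
of Ito and Reid, which is needed already to state the theorem. In
section~\ref{section_reducible} we prove Klein's facts and then obtain the
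generators (Theorem~\ref{theorem_main}) and the relation, with a formula for
its exponents (Corollary~\ref{corollary_relation}). The surface case of types
$D$ and $E$ follows by the same argument. The idea that a pencil of invariant
divisors is the source of trinomial relations is that of~\cite{HS}, and
Klein's three orbits play a similar role in Vezier's work on
$\SL_2$-threefolds~\cite{Vezier}. Our contribution is the direct argument in
section~\ref{section_generators}.

\section{Description of the method}\label{section_method}

Let $G\subset\SL(n,\bC)$ be a finite group acting on $V=\bC^n$. Let
$\varphi\colon X\to V/G$ be a crepant resolution or, more generally, a
minimal model, that is, a crepant projective birational morphism from a
$\mathbb Q$-factorial variety with terminal singularities. We identify
$\bC(X)$ with $\bC(V)^G$.

\subsection{Monomial valuations and semi-invariants}

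\begin{definition}
Let $g\in G$ have order $r$, and put $\zeta_r=e^{2\pi\sqrt{-1}/r}$. Choose
linear coordinates $u_1,\ldots,u_n$ with $u_k\circ g=\zeta_r^{w_k}u_k$ and
$0\le w_k<r$, and give $u_k$ the weight $w_k$. The \textbf{monomial
valuation} $\nu_g$ assigns to a non-zero polynomial the least weight of a
monomial occurring in it. We call $g$ \textbf{junior} if $w_1+\dots+w_n=r$.
\end{definition}

The grading by weight depends only on the eigenspaces of $g$, so $\nu_g$ does
not depend on the choice of coordinates. It extends to a valuation of
$\bC(V)$. Let $g_1,\ldots,g_m$ represent the junior conjugacy classes, let
$r_i$ be the order of $g_i$, and put $\nu_i=\nu_{g_i}$.

\begin{theorem}[Ito and Reid~\cite{ItoReid}]\label{theorem_mckay}
The morphism $\varphi$ has exactly $m$ exceptional prime divisors. They can
be numbered $E_1,\ldots,E_m$ so that $\ord_{E_i}(h)=\nu_i(h)/r_i$ for every
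$h\in\bC(X)^*$.
\end{theorem}

\begin{definition}
A \textbf{semi-invariant} with character $\chi\colon G\to\bC^*$ is a non-zero
polynomial $f$ such that $f\circ g=\chi(g)f$ for all $g\in G$. Rational
semi-invariants are defined in the same way. With new variables
$t_1,\ldots,t_m$ we put
$$\ovl f=f\prod_{i=1}^m t_i^{\nu_i(f)},\qquad \tau_i=t_i^{-r_i}.$$
\end{definition}

The semi-invariants are the eigenvectors of $G/[G,G]$ in $\bC[V]^{[G,G]}$, so
they span this ring. The map $f\mapsto\ovl f$ is multiplicative. For sums we
have the following rule, which is also the computation behind the lifting
criterion of~\cite{SymplCox,Yamagishi}.

\begin{lemma}\label{lemma_sum}
On semi-invariants with a given character, $\nu_i$ is constant
modulo~$r_i$. If $f=f_1+\dots+f_s$, where $f,f_1,\ldots,f_s$ are
semi-invariants with the same character and $\nu_i(f)\le\nu_i(f_k)$ for all
$i,k$, then $\ovl f$ is a linear combination of
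$\ovl{f_1},\ldots,\ovl{f_s}$ with coefficients in
$\bC[\tau_1,\ldots,\tau_m]$.
\end{lemma}

\begin{proof}
Applying $g_i$ to a monomial of least weight in a semi-invariant $f$ with
character $\chi$ gives $\chi(g_i)=\zeta_{r_i}^{\nu_i(f)}$. This is the first
claim. Hence the exponents in the identity
$$\ovl f=\sum_k\ovl{f_k}\prod_i\tau_i^{(\nu_i(f_k)-\nu_i(f))/r_i}$$
are non-negative integers.
\end{proof}

\subsection{The embedded Cox ring}

The Cox ring of $X$ is
$$\cR(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\cO_X(D)),$$
where sections are multiplied as rational functions;
see~\cite[Sect.~1.4]{CoxRings}. The next statement says that an effective
divisor on $X$ is a strict transform plus exceptional divisors.

\begin{proposition}[{cf.~\cite[Prop.~3.8]{DW},
\cite[Sect.~4]{Yamagishi}}]\label{prop_embedding}
The ring $\cR(X)$ is isomorphic to the subalgebra of
$\bC[V]^{[G,G]}[t_1^{\pm1},\ldots,t_m^{\pm1}]$ generated by
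$\tau_1,\ldots,\tau_m$ and the elements $\ovl f$ for all
semi-invariants~$f$.
\end{proposition}

\begin{proof}
Since $G$ contains no quasi-reflections, $V\to V/G$ is unramified in
codimension one. So Weil divisors on $V/G$ correspond to $G$-invariant
divisors on $V$, that is, to rational semi-invariants $f$ up to scalars. Let
$D_f$ be the strict transform on $X$ of the divisor corresponding to $f$. Let
$M$ be the multiplicative group of all $s=\ovl f\prod_i\tau_i^{k_i}$ with $f$
a rational semi-invariant and $k_i\in\bZ$, and put
$$D(s)=D_f+\sum_ik_iE_i.$$
This is a homomorphism from $M$ onto the group of Weil divisors of $X$, with
kernel~$\bC^*$. The divisor $D(s)$ is effective exactly when $f$ is a
polynomial and all $k_i\ge0$. By Theorem~\ref{theorem_mckay}, every
$h\in\bC(X)^*$ equals $\ovl h\prod_i\tau_i^{\ord_{E_i}(h)}$, so $h\in M$ and
$D(h)=\div h$. Thus $\Cl(X)=M/\bC(X)^*$.

Choose $s_D\in M$ with $D(s_D)=D$ for each prime divisor $D$, and extend this
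choice multiplicatively to all divisors. The maps $h\mapsto hs_D$ respect
products, and they identify $H^0(X,\cO_X(D))$ with
$$\{s\in s_D\,\bC(X)^*: D(s)\ge0\}\cup\{0\},$$
a space which depends only on the class of $D$. (If $\Cl(X)$ has torsion, the
definition of $\cR(X)$ involves a multiplicative choice of equations of
principal divisors, and we take the $s_D$.) Different cosets of $\bC(X)^*$ in
$M$ differ in the character of $G$ or in the exponents of the $t_i$. Hence
the sum of these spaces over $\Cl(X)$ is direct. It is isomorphic to
$\cR(X)$, and it is spanned by the $s\in M$ with $D(s)\ge0$.
\end{proof}

Under this embedding a section goes to the equation of the push-forward of
its divisor, multiplied by a monomial in the $t_i$ which records its degree,
and $E_i$ corresponds to $t_i^{-r_i}$. So it is the embedding used
in~\cite{DG}. From now on we identify $\cR(X)$ with its image.

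\section{Reducible representations}\label{section_reducible}

Assume now that $G\subset\SL(3,\bC)$ is non-abelian and preserves a
decomposition $\bC^3=W\oplus\bC$ with $\dim W=2$. Let $x,y$ be coordinates on
$W$ and let $z$ be the third coordinate, which is a semi-invariant. By a
\emph{form} we mean a homogeneous polynomial in $x,y$.

\subsection{Orbits on the projective line}

Let $\Gamma$ be the image of $G$ in $\PGL(W)$ and let $N=|\Gamma|$. The group
$\Gamma$ acts on the line $\bP^1=\bP(W)$. We call a point of $\bP^1$, and
also its orbit, \textbf{special} if its stabiliser in $\Gamma$ is nontrivial,
and \textbf{ordinary} otherwise. An ordinary orbit has $N$ points.

For each orbit $O$ fix a form $p_O$ of degree $|O|$ with a simple zero at
each point of~$O$. A non-zero form is determined up to a scalar by its
divisor of zeros. Therefore each $p_O$ is a semi-invariant, and every
semi-invariant form is a constant times a product of forms $p_O$.

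\begin{lemma}[Klein~\cite{Klein}]\label{lemma_klein}
\leavevmode
\begin{enumerate}
\item There are exactly three special orbits $O_1,O_2,O_3$.
\item The forms $p_O^{N/|O|}$, for all orbits $O$, have the same character.
They span a 2-dimensional vector space, and any two of them are a basis of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Gamma$ cannot fix two points of $\bP^1$, since then $G$ would
be diagonalisable, hence abelian. In particular $N>1$. Each nontrivial
element of $\Gamma$ fixes exactly two points. Counting pairs of such an
element and a point fixed by it gives
$$2(N-1)=\sum_{O\text{ special}}(N-|O|).$$
Each summand lies between $N/2$ and $N-1$, so there are two or three of them.
If there were two, both orbits would be single points, which we have excluded.

(2) Let $h_1,\ldots,h_N\in G$ represent the elements of $\Gamma$. If a linear
form $\ell\ne0$ vanishes at a point of $O$, then $\prod_k\ell\circ h_k$ is
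proportional to $p_O^{N/|O|}$. For $g\in G$ we have
$h_kg=\lambda_kh_{\sigma(k)}$ on $W$, with scalars $\lambda_k$ and a
permutation $\sigma$. So $g$ multiplies the product by $\prod_k\lambda_k$,
which does not depend on $\ell$.

A form of degree $N$ with this character which vanishes at two points from
different ordinary orbits has $2N$ zeros, so it is zero. Hence the space of
forms of degree $N$ with this character has dimension at most~2. Any two of
the $p_O^{N/|O|}$ are linearly independent, as they have different zeros.
\end{proof}

We write $p_j=p_{O_j}$ and $n_j=N/|O_j|$ for $j=1,2,3$.

\begin{remark}\label{remark_same}
By Lemma~\ref{lemma_klein} the forms $p_1,p_2,p_3$ generate
$\bC[x,y]^{[G,G]}$. Up to order and scalars they are the only three
semi-invariant forms which do, so they agree with the $p_j$ of~\cite{DG}.
Indeed, let $q_1,q_2,q_3$ be another such triple. Some monomial $q$ in the
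$q_k$ has the degree and the character of $p_j$. Choose $c$ so that $q-cp_j$
vanishes at an ordinary point. It then has $N>\deg p_j$ zeros, so $q=cp_j$.
The zeros of $q$ are thus simple and form one orbit, so $q$ has only one
non-constant factor~$q_k$.
\end{remark}

\subsection{The Cox ring}\label{section_generators}

\begin{theorem}[{\cite[Thm~4.4]{DG}}]\label{theorem_main}
For every crepant resolution $X\to\bC^3/G$,
$$\cR(X)=\bC[\,\ovl{p_1},\ \ovl{p_2},\ \ovl{p_3},\ \ovl z,\
\tau_1,\ldots,\tau_m\,],$$
where $\ovl{p_j}=p_j\prod_it_i^{\nu_i(p_j)}$,
$\ovl z=z\prod_it_i^{\nu_i(z)}$ and $\tau_i=t_i^{-r_i}$.
\end{theorem}

The proof rests on a formula for the valuation of a form. For each $i$ choose
coordinates $u_i,v_i$ on $W$ which diagonalise $g_i$, with weights
$a_i\le b_i$. Let $P_i\in\bP^1$ be the point $v_i=0$.

\begin{lemma}\label{lemma_valuation}
A non-zero form $F$ of degree $d$ satisfies
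$$\nu_i(F)=a_id+(b_i-a_i)\ord_{P_i}F.$$
In particular $\nu_i(F)\ge a_id$, and equality holds for all $i$ if $F$
vanishes at no special point.
\end{lemma}

\begin{proof}
The monomial $u_i^{d-k}v_i^k$ has weight $a_id+(b_i-a_i)k$, and the least $k$
occurring in $F$ is $\ord_{P_i}F$. If $a_i<b_i$, then $g_i$ acts nontrivially
on $\bP^1$ and fixes $P_i$, so $P_i$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Let $A$ be the algebra on the right-hand side. By
Proposition~\ref{prop_embedding} we have to show that $\ovl f\in A$ for every
semi-invariant $f$.

First let $f=p_O$ for an ordinary orbit $O$. By Lemma~\ref{lemma_klein},
$$p_O=\alpha p_1^{n_1}+\beta p_2^{n_2}\qquad
\text{with }\alpha,\beta\in\bC^*,$$
and the three forms have degree $N$ and the same character. By
Lemma~\ref{lemma_valuation}, each $\nu_i$ equals $a_iN$ on $p_O$ and is at
least $a_iN$ on both summands. So $\ovl{p_O}\in A$ by Lemma~\ref{lemma_sum}.

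Next let $f=Fz^e$, where $F$ is a form. Then $F$ is a semi-invariant, so it
is a constant times a product of forms $p_O$, special or ordinary. Hence
$\ovl f\in A$ by multiplicativity.

Finally, write an arbitrary semi-invariant as $f=\sum F_{d,e}z^e$, where the
$F_{d,e}$ are non-zero forms of degree $d$ and the pairs $(d,e)$ are
distinct. Since $G$ preserves the bidegree, each summand is a semi-invariant
with the character of $f$. In the coordinates $u_i,v_i,z$ different summands
have no monomial in common, so $\nu_i(f)\le\nu_i(F_{d,e}z^e)$ for all $i$.
Thus $\ovl f\in A$ by Lemma~\ref{lemma_sum}.
\end{proof}

\subsection{The trinomial relation}

By Lemma~\ref{lemma_klein} there are non-zero constants $c_j$ with
$c_1p_1^{n_1}+c_2p_2^{n_2}+c_3p_3^{n_3}=0$. Define three disjoint sets of
indices, and exponents, by
$$J_j=\{i: a_i<b_i,\ P_i\in O_j\},\qquad
l_i=\frac{n_j(b_i-a_i)}{r_i}\quad\text{for }i\in J_j.$$

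\begin{corollary}[{cf.~\cite[Rem.~4.8]{DG}}]\label{corollary_relation}
The $l_i$ are positive integers. The kernel of the surjection
$\bC[Z_1,\ldots,Z_4,T_1,\ldots,T_m]\to\cR(X)$ which sends the variables to the
generators in Theorem~\ref{theorem_main} is generated by
$$R=\sum_{j=1}^3c_jZ_j^{n_j}\prod_{i\in J_j}T_i^{l_i}.$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma_valuation}, the difference $\nu_i(p_j^{n_j})-a_iN$ equals
$r_il_i$ if $i\in J_j$, and $0$ otherwise. It is divisible by $r_i$ by
Lemma~\ref{lemma_sum}, because $a_iN=\nu_i(p_O)$ for an ordinary orbit $O$.
So the $l_i$ are positive integers, and the $j$-th term of $R$ is sent to
$c_jp_j^{n_j}\prod_it_i^{a_iN}$. Hence $R$ lies in the kernel.

The coprime non-constant forms $p_1,p_2$ are algebraically independent, and
therefore so are $\ovl{p_1},\ovl{p_2},\ovl z,\tau_1,\ldots,\tau_m$. Thus the
kernel is a prime ideal of height one, and it remains to see that $R$ is
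irreducible. Write $R=CZ_1^{n_1}+B$, where $B$ is the sum of the last two
terms. No variable divides $B$, while $C$ and $\partial B/\partial Z_2$ are
monomials. So $B$ is coprime to $C$ and square-free. Eisenstein's criterion
with respect to $Z_1$, at any prime factor of $B$, finishes the proof.
\end{proof}

\begin{remark}
The proofs are unchanged if $z$ stands for several semi-invariant coordinates
$z_1,\ldots,z_k$ and $e$ for a multi-index. So let $G\subset\SL(k+2,\bC)$ be
finite and non-abelian, acting on the sum of a plane and $k\ge0$ lines. The
Cox ring of a minimal model of $\bC^{k+2}/G$ is then generated by
$\ovl{p_1},\ovl{p_2},\ovl{p_3},\ovl{z_1},\ldots,\ovl{z_k}$ and the $\tau_i$,
with the single relation $R$. This is the extension noted
in~\cite[Rem.~4.6]{DG}. For $k=0$ it gives the Cox rings of the minimal
resolutions of du Val singularities of types $D$ and $E$, known
from~\cite{FGAL,CoxSurf}.
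\end{remark}

\begin{example}
Let $n=2k+1\ge3$, and let $G$ be the dihedral group generated by
$\rho=\diag(\zeta_n,\zeta_n^{-1},1)$ and $\eps\colon(x,y,z)\mapsto(y,x,-z)$.
Here $N=2n$, and
$$p_1=x^n+y^n,\qquad p_2=x^n-y^n,\qquad p_3=xy,\qquad
p_1^2-p_2^2-4p_3^n=0.$$
The junior classes are those of $\rho,\ldots,\rho^k$ and $\eps$. For $\rho^i$
we have $(b_i-a_i)/r_i=(n-2i)/n$ and $P_i\in O_3$. The element $\eps$ has
order~2 and weights $0,1$ on $x+y,\ x-y$, so its point lies in $O_2$.
Corollary~\ref{corollary_relation} gives
$$R=Z_1^2-Z_2^2T_\eps-4Z_3^n\prod_{i=1}^kT_i^{n-2i},$$
in agreement with~\cite[Sect.~3.1]{DG}.
\end{example}

\end{document}
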